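\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aodd}{\mathcal{A}^{\mathrm{odd}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dv}{\,\mathrm{dv}}
\newcommand{\dvg}{\operatorname{div}}

\title{Dirac eigenspinors for generic metrics in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected spin manifold of dimension $n\geq2$. We show that for a generic metric in any conformal class the non-zero Dirac eigenvalues are simple and their eigenspinors have no zeros. This was known for $n=2,3$ by work of Dahl and Hermann. We also determine exactly when the harmonic spinors of a generic metric have no zeros. For $n\geq3$ this fails if and only if $n$ is divisible by $4$ and $|\hat A(M)|$ exceeds an explicit bound depending only on $n$.
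\end{abstract}

\section{Overview}

A spinor without zeros can be used to rescale the metric by a power of its length. This construction appears in the search for metrics which minimize the first Dirac eigenvalue in a conformal class \cite{am}, and in a short proof of Hijazi's inequality \cite[Section 3.3]{he12}. On special manifolds such as the round sphere many eigenspinors do have zeros. One would like to know whether a small change of the metric removes them.

Throughout, $M$ is a closed connected manifold of dimension $n\geq2$ with a fixed orientation and spin structure. We write $R(M)$ for the space of smooth Riemannian metrics, $[g]$ for the conformal class of $g$, and $D^g$ for the Dirac operator. Let $N(M)\subset R(M)$ consist of the metrics for which no non-harmonic eigenspinor has a zero. A non-zero eigenvalue is \emph{simple} if its complex multiplicity is $2$ for $n\equiv2,3,4\bmod8$ and $1$ for all other $n$.

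Hermann \cite{he12}, \cite{he14} proved that $N(M)\cap[g]$ is residual in $[g]$ if $n=2$ or $3$. His proof uses Dahl's theorem \cite{da} that in these dimensions the non-zero eigenvalues are generically simple. Dahl conjectured generic simplicity for all $n$, and he showed that generically their multiplicities do not exceed the rank of the spinor bundle. Both arguments depend on the small rank of this bundle for $n\leq3$; the difficulty for $n\geq4$ is pointed out in \cite[Section 6.2]{he12}. Our first result removes the restriction on the dimension from both theorems.

\begin{theorem}\label{main}
Let $n\geq2$ and $g\in R(M)$. The metrics in $N(M)\cap[g]$ all of whose non-zero Dirac eigenvalues are simple form a residual subset of $[g]$ in every $C^k$-topology, $1\leq k\leq\infty$.
\end{theorem}

Here residual means containing a countable intersection of open dense sets. In particular these metrics are $C^\infty$-dense in $[g]$.

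The idea of the proof is the following. As in \cite{da} and \cite{he12}, if conformal variations do not split an eigenvalue, or do not move the value of an eigenspinor $\psi$ in enough directions, then $\mathrm{Re}\langle\chi,\psi\rangle\equiv0$, where $\chi$ is a second eigenspinor or a Green's function. In high dimensions this single equation says little. We show that for a generic metric it forces $\mathrm{Re}\langle\chi,A\cdot\psi\rangle\equiv0$ for \emph{every} self-adjoint element $A$ of the real Clifford algebra. The new equations come from derivatives of higher order in rapidly oscillating directions.

The same method applies to harmonic spinors if the conformal class is allowed to vary. Let $N_0(M)$ be the set of metrics for which no eigenspinor, harmonic or not, has a zero. Let $\alpha(M)$ be the $KO$-valued index of the Dirac operator. We call $M$ \emph{exceptional} in the following three cases:
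\begin{itemize}
\item $n=2$, the genus of $M$ is at least $2$, and $\alpha(M)\neq0$;
\item $n\equiv0\bmod8$ and $|\hat A(M)|>2^{n/2-1}-n$;
\item $n\equiv4\bmod8$ and $|\hat A(M)|>2^{n/2-1}-n/2$.
\end{itemize}

\begin{theorem}\label{main2}
If $M$ is not exceptional, then $N_0(M)$ is residual in $R(M)$ in every $C^k$-topology, $1\leq k\leq\infty$. If $M$ is exceptional, then there is a non-empty $C^1$-open set of metrics each of which has a non-trivial harmonic spinor with a zero.
\end{theorem}

For $n\leq3$ this follows from \cite{he12}, \cite{he14} and \cite{adh}. For $n=4,8,12,16$ the bounds on $|\hat A(M)|$ are $0,0,26,112$. If $|\hat A(M)|>2^{n/2-1}$, a dimension count forces zeros for every metric. In general the zeros in the second assertion are not forced by topology: the K3 surface is exceptional, although the harmonic spinors of its Ricci flat metrics are parallel. We produce these zeros by approximating Dirac operators with potentials by Dirac operators of oscillating metrics.

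Transversality arguments for eigenfunctions go back to Uhlenbeck \cite{uh}, and the use of Green's function for zeros of eigenspinors is taken from \cite{he12}. The strategy of proving that a transversality condition can fail only for very special parameters is due to Wendl \cite{we}; see also Doan and Walpuski \cite{dw}. Morozov and Shelukhin \cite{ms} recently applied it to scalar operators with finite symmetry. Our way of carrying out this strategy is different from theirs.

Section \ref{recap} fixes the notation and collects known results. Section \ref{higher} contains the argument with higher derivatives. In Section \ref{generic} we prove Theorem \ref{main} and the first half of Theorem \ref{main2}. The second half is proved in Section \ref{stable}.

\section{Recapitulation of some facts}\label{recap}

\subsection{Real and quaternionic structures}

Our reference for the algebra is \cite[Chapter I]{lm}. Fix $g\in R(M)$ and write $D=D^g$. Let $S$ be the bundle associated with an irreducible real Clifford submodule of the complex spinor module. The commutant of this submodule is
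\[
\K=\R\ \ (n\equiv0,6,7),\qquad \K=\C\ \ (n\equiv1,5),\qquad \K=\mathbb H\ \ (n\equiv2,3,4\bmod8).
\]
It acts on $S$ from the right, and we put $d=\dim_\R\K$. The complex spinor bundle is $S\otimes\C$ if $\K=\R$, and $S$ otherwise. It is therefore enough to study eigenspinors in $S$. A non-zero eigenvalue is simple exactly if its eigenspace in $C^\infty(S)$ has $\K$-dimension one.

From now on $\langle.,.\rangle$ is the real scalar product on $S$, and $(.,.)$ is the $L^2$-product, or the pairing of distributions with smooth spinors. We have $\langle\sigma,\tau\rangle=\mathrm{Re}(\sigma^*\tau)$ for a $\K$-valued hermitian product $\sigma^*\tau$ which is $\K$-linear in $\tau$. The map $\zeta\mapsto\tau(\sigma^*\zeta)$ is denoted by $\tau\sigma^*$.

Clifford multiplication $\Cl(T_xM)\to\End_\K(S_x)$ is surjective, and it is bijective for even $n$. Taking adjoints corresponds to the anti-automorphism $w\mapsto w^*$ with $v^*=-v$ for vectors $v$. The self-adjoint elements and the odd self-adjoint elements form the bundles
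\[
\cA=\bigoplus_{j\equiv0,3\bmod4}\Lambda^jTM,\qquad
\Aodd=\bigoplus_{j\equiv3\bmod4}\Lambda^jTM .
\]
If $n\equiv0\bmod4$, the volume element splits $S$ into $\K$-subbundles $S^\pm$. We label them so that the $\K$-index $\iota$ of $D\colon C^\infty(S^+)\to C^\infty(S^-)$ is non-negative, and we write $\rho$ for their $\K$-rank. Then $(\rho,\iota)=(2^{n/2-1},|\hat A(M)|)$ for $n\equiv0\bmod8$, and $(\rho,\iota)=(2^{n/2-2},|\hat A(M)|/2)$ for $n\equiv4\bmod8$. In these dimensions
\begin{equation}\label{exc}
M\text{ is exceptional}\quad\Longleftrightarrow\quad\iota>\rho-n/d.
\end{equation}

\begin{lemma}\label{algebra}
\begin{enumerate}
\item[a)] If $\sigma\in S_x\setminus\{0\}$ and $\tau\perp\cA_x\cdot\sigma$, then $\tau\in\sigma\,\mathrm{Im}\,\K$.
\item[b)] If $n\equiv0\bmod4$, restriction to $S^+$ maps $\Aodd$ onto $\Hom_\K(S^+,S^-)$.
\item[c)] If $n\geq4$, then $\dim_\R S_x\geq n+d$.
\end{enumerate}
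\end{lemma}

\begin{proof}
Every self-adjoint element of $\End_\K(S_x)$ comes from $\cA_x$. Applying $\id$ and $\zeta\sigma^*+\sigma\zeta^*$ with $\zeta\perp\sigma\K$ to $\sigma$ shows $\cA_x\cdot\sigma\supset\R\sigma+(\sigma\K)^\perp$. This gives a). For b), extend $A\in\Hom_\K(S^+,S^-)$ to the odd self-adjoint endomorphism $A+A^*$. For $n=4,5,6,7$ we have $\dim_\R S_x=8$ and $d=4,2,1,1$. For $n\geq8$ we have $\dim_\R S_x\geq2^{[n/2]}\geq n+4$. This gives c).
\end{proof}

\subsection{Spinors for different metrics}

We use two families of formally self-adjoint, $\K$-linear, elliptic operators $L$ on $S$. Each is parametrized by an open subset $\cU$ of a separable Fr\'echet space $\cX$.

\medskip\noindent
\emph{The conformal family.} Here $\cX=C^\infty(M,\R)$, $\cU=\{u>0\}$ and
\[
L=D-\lambda u,
\]
with an additional parameter $\lambda\in\R\setminus\{0\}$. By conformal covariance \cite[Section 2.3]{he12}, multiplication by $u^{-(n-1)/2}$ identifies $\ker L$ with the $\lambda$-eigenspace for the metric $u^2g$.

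\medskip\noindent
\emph{The general family.} Here $\cX=C^\infty(\End(TM))$, and $\cU$ consists of all $b$ such that $b-\id$ has operator norm less than $1$ at every point. We do not require $b$ to be symmetric. Put $g_b=g(b^{-1}.,b^{-1}.)$. As in \cite{bg}, the isometry $b\colon(TM,g)\to(TM,g_b)$ lifts to the spinor bundles. We divide the lift by $(\mathrm{dv}^{g_b}/\mathrm{dv}^g)^{1/2}$, and we let $L=L_b$ be the pull-back of $D^{g_b}$ under this map. Every metric $C^1$-close to $g_b$ equals $g_{b'}$ for some $b'$ which is $C^1$-close to $b$.

Let $(e_i)$ be a local oriented $g$-orthonormal frame, $X_i=be_i$, and $c_{ijk}=g(b^{-1}[X_i,X_j],e_k)$. In the trivialization of $S$ given by the frame,
\begin{equation}\label{Lb}
L_b=\sum_i e_i\cdot\Big(X_i+\frac12\dvg^gX_i\Big)+\frac18\sum_{i,j,k\text{ distinct}}c_{ijk}\,e_i\cdot e_j\cdot e_k .
\end{equation}
Indeed, $D^{g_b}=\sum e_i\cdot X_i+\frac14\sum\Gamma_{ijk}e_i\cdot e_j\cdot e_k$ with $\Gamma_{ijk}=g_b(\nabla^{g_b}_{X_i}X_j,X_k)$. The terms with a repeated index add up to $\frac12\sum(\dvg^{g_b}X_i)e_i$. For the others use $c_{ijk}=\Gamma_{ijk}-\Gamma_{jik}$. The volume factor replaces $\dvg^{g_b}$ by $\dvg^g$.

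When both families are treated together we write $u$ for the parameter, and $\partial_f$ for the derivative with respect to $u$ in the direction $f\in\cX$. A function of $u$ and of finitely many further variables is called smooth if all iterated directional derivatives exist and are continuous in the point and the directions. For every $s\in\mathbb N$ the operator $L\colon H^{s+1}\to H^s$ depends smoothly on the parameters. Hence so do resolvents and Riesz projections.

\subsection{Results from analysis}

The Dirac eigenvalues depend continuously on the metric in the $C^1$-topology \cite[Proposition 7.1]{ba}. We also use unique continuation: if $A$ is a smooth endomorphism field, then a solution of $(D^h+A)\psi=0$ on $M$ which vanishes on a non-empty open set is zero. This is Aronszajn's theorem \cite{ar} applied to $D^h(D^h+A)$.

\begin{theorem}[Ammann, Dahl, Humbert \cite{adh}]\label{minimal}
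The minimum of $\dim_\C\ker D^h$ on complex spinors, taken over $h\in R(M)$, equals $|\hat A(M)|$ if $n\equiv0\bmod4$. It equals $1$ or $2$ if $\alpha(M)\neq0$ and $n\equiv1$ or $2\bmod8$ respectively. It is $0$ otherwise. The set $R_{\min}(M)$ of metrics attaining the minimum is $C^1$-open and $C^\infty$-dense.
\end{theorem}

For $\varphi\in S_p$ the equation $L\chi=\varphi\delta_p$ means that $(\chi,L\sigma)=\langle\varphi,\sigma(p)\rangle$ for all smooth $\sigma$. It has a distributional solution if and only if $\varphi\perp\psi(p)$ for all $\psi\in\ker L$. Solutions are smooth on $M\setminus\{p\}$.

\begin{lemma}\label{green}
Let $W\subset S_p$ be a real subspace, and let $\chi_\varphi$ solve $L\chi_\varphi=\varphi\delta_p$ and depend linearly on $\varphi\in W$. Then $\varphi\mapsto\chi_\varphi(x)$ is injective for all $x\neq p$ close to $p$.
\end{lemma}

\begin{proof}
Up to bundle isomorphisms on both sides, $L$ is an operator $D^h-\lambda$ with $\lambda\in\R$. For this operator $\chi_\varphi$ differs from Green's function by a smooth spinor. By \cite[Section 5.3]{he12} it equals $-\mathrm{vol}(S^{n-1})^{-1}|x|^{-n}x\cdot\varphi+o(|x|^{1-n})$ in normal coordinates at $p$.
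\end{proof}

Fix a real number $q>n$, so that $W^{1,q}$ embeds compactly into $C^0$.

\begin{lemma}\label{closed}
Let $T_i$ be first order operators whose coefficients converge uniformly to those of a smooth elliptic operator $T$. If each $\ker T_i$ contains a non-trivial smooth spinor with a zero, then so does $\ker T$.
\end{lemma}

\begin{proof}
Normalize these spinors by $\|\psi_i\|_{C^0}=1$. The elliptic estimate $\|\psi_i\|_{W^{1,q}}\leq C(\|(T-T_i)\psi_i\|_{L^q}+\|\psi_i\|_{L^q})$ bounds them in $W^{1,q}$. A subsequence converges uniformly, and its limit has the required properties.
\end{proof}

\section{Higher derivatives of Green's operator}\label{higher}

The goal of this section is the following theorem.

\begin{theorem}\label{key}
Let $n\geq3$. For each of the two families there is a residual set $\cU_*\subset\cU$ with the following property. Let $L$ be an operator of the family with $u\in\cU_*$. Let $p\in M$, $r\geq1$, and suppose that $L\psi_a=0$ and $L\chi_a=\varphi_a\delta_p$ with $\varphi_a\in S_p$, $1\leq a\leq r$. If
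\begin{equation}\label{hyp}
\sum_a(\chi_a,(\partial_fL)\psi_a)=0\quad\text{for all }f\in\cX,
\end{equation}
then for every $x\neq p$ the linear form
\[
\ell_x(w):=\sum_a\langle\chi_a(x),w\cdot\psi_a(x)\rangle,\qquad w\in\Cl(T_xM),
\]
vanishes on $\cA_x$ in the conformal case, and on $\Aodd_x$ in the general case.
\end{theorem}

\subsection{Critical points for generic parameters}

Let $Z$ be a finite dimensional manifold and $F$ a smooth real function on an open subset of $\cX\times Z$. By a \emph{derivative of $F$} we mean a function $\partial_{w_1}\cdots\partial_{w_j}F$ with $j\geq0$ and fixed $w_i\in\cX$. Given $f_1,\dots,f_k\in\cX$ and $B\subset\{1,\dots,k\}$ we write $\partial_B=\prod_{j\in B}\partial_{f_j}$.

\begin{lemma}\label{critical}
There is a residual set $\cX_F\subset\cX$ with the following property. Suppose that $u\in\cX_F$ and $\partial_fF(u,z)=0$ for all $f\in\cX$. Then for every $k\geq2$ the $k$-linear form $(f_1,\dots,f_k)\mapsto\partial_{f_1}\cdots\partial_{f_k}F(u,z)$ is a finite linear combination of forms
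\begin{equation}\label{split}
\prod_{B\in\pi}\partial_BF_B(u,z).
\end{equation}
Here $\pi$ is a partition of $\{1,\dots,k\}$ into at least two non-empty sets, and the $F_B$ are derivatives of $F$ which do not depend on $f_1,\dots,f_k$.
\end{lemma}

\begin{proof}
Choose a countable dense set $\cX_0\subset\cX$. Let $\mathcal F$ be the countable unital ring generated by the derivatives of $F$ with directions in $\cX_0$. Put $s=\dim Z$. For $H_0,\dots,H_s\in\mathcal F$ and $w_0,\dots,w_s\in\cX_0$ consider the set
\[
\{(u,z)\mid H_0=\dots=H_s=0,\ \det(\partial_{w_i}H_j)\neq0\}.
\]
It is a countable union of closed subsets of sets $\cX\times K$ with $K$ compact. So its projection to $\cX$ is a countable union of closed sets. Over any affine space $u+\mathrm{span}(w_0,\dots,w_s)$ the set is empty or an $s$-dimensional manifold, and therefore projects to a null set of this affine space. Hence the projection to $\cX$ has no interior points and is of first category. Let $\cX_F$ be the complement of the union of these countably many projections.

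Let $(u,z)$ be as in the statement. Let $\mathcal O$ be the ring of germs at $(u,z)$ of quotients $H/H'$ with $H,H'\in\mathcal F$ and $H'(u,z)\neq0$. Let $\mathfrak m\subset\mathcal O$ consist of the germs which vanish at $(u,z)$. The linear forms $f\mapsto\partial_fH(u,z)$ with $H\in\mathfrak m$ span the same space as those with $H\in\mathcal F$, $H(u,z)=0$. Since $u\in\cX_F$, this space has finite dimension $m\leq s$. Choose $H_1,\dots,H_m\in\mathfrak m$ giving a basis, and $w_1,\dots,w_m\in\cX_0$ such that $(\partial_{w_i}H_j)$ is invertible at $(u,z)$. Near this point define vector fields
\[
T_f=\partial_f-\sum_{i=1}^m\gamma_i(f)\partial_{w_i}\qquad\text{by requiring}\qquad T_fH_1=\dots=T_fH_m=0 .
\]
By Cramer's rule and the chain rule, $\gamma_i(f)=\sum_lc_{il}\,\partial_fF_l$ with finitely many $c_{il}\in\mathcal O$ and derivatives $F_l\in\mathcal F$ of $F$, all independent of $f$.

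Let $f\in\cX_0$. Then $T_f$ maps $\mathcal O$ to itself. By the choice of the $H_j$, its value at $(u,z)$ annihilates every element of $\mathfrak m$. Thus $T_f\mathfrak m\subset\mathfrak m$. By hypothesis $T_fF\in\mathfrak m$. It follows that
\begin{equation}\label{TF}
T_{f_1}\cdots T_{f_k}F(u,z)=0
\end{equation}
for all $f_j\in\cX_0$, and by continuity for all $f_j\in\cX$.

Call an expression \emph{split} if it is a finite sum of products $c\prod_{B\in\pi}\partial_BF_B$, where $c\in\mathcal O$ and $\pi$ has at least two blocks. We claim that for $k\geq1$
\[
T_{f_1}\cdots T_{f_k}F=\partial_{f_1}\cdots\partial_{f_k}F-\sum_{i,l}c_{il}\,(\partial_{f_1}\cdots\partial_{f_k}F_l)\,\partial_{w_i}F+\text{a split expression}.
\]
For $k=1$ this is the definition. Apply one more field $T_f$. Its part $\sum\gamma_i(f)\partial_{w_i}$ produces only split terms. So does $\partial_f$ when it falls on $c_{il}$, on $\partial_{w_i}F$, or on a split term. This proves the claim by induction. As $\partial_{w_i}F(u,z)=0$, the lemma follows from \eqref{TF}.
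\end{proof}

\subsection{Oscillating variations}

We insert oscillating sections into Lemma \ref{critical}. The products \eqref{split} are then negligible, and what remains is an identity between rational functions of the frequencies. We evaluate it by taking residues at complex null frequencies, a device familiar from the study of tree amplitudes in physics.

\begin{proof}[Proof of Theorem \ref{key}]
\emph{Step 1: the set $\cU_*$.} If $P$ is the $L^2$-orthogonal projection onto $\ker L$, then $L+P$ is invertible. With $P$ fixed, this stays true for nearby parameters. By the Lindel\"of property there are countably many orthogonal projections $P$ onto finite dimensional spaces $E\subset C^\infty(S)$ such that for every operator $L$ of the family some $L+P$ is invertible. For each such $P$ and each $r$ put $G=(L+P)^{-1}$, where it exists, and
\[
F(u,z)=\sum_{a=1}^r(\varphi_a\delta_p+\alpha_a,\,G\beta_a).
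\]
The variable $z$ consists of $p\in M$, $\varphi_a\in S_p$ and $\alpha_a,\beta_a\in E$, and in the conformal case also of $\lambda$. The function $F$ is smooth. Let $\cU_*$ be the intersection of $\cU$ with the countably many sets $\cX_F$.

Given data as in the theorem, choose $P$ with $L+P$ invertible and put $\alpha_a=P\chi_a$, $\beta_a=P\psi_a$. Then $G\beta_a=\psi_a$ and $G(\varphi_a\delta_p+\alpha_a)=\chi_a$. From $\partial_fG=-G(\partial_fL)G$ we obtain
\begin{equation}\label{dF}
\partial_{f_1}\cdots\partial_{f_k}F(u,z)=\sum_a\sum_{(B_1,\dots,B_m)}(-1)^m\big(\chi_a,(\partial_{B_m}L)G\cdots G(\partial_{B_1}L)\psi_a\big),
\end{equation}
where the inner sum runs over the ordered partitions of $\{1,\dots,k\}$ into non-empty sets. For $k=1$ this vanishes by \eqref{hyp}. So Lemma \ref{critical} applies at $(u,z)$.

\medskip\noindent
\emph{Step 2: a rational identity.} We complexify $\cX$, $S$ and the Clifford algebra, and extend all multilinear maps and $w\mapsto w^*$ complex linearly. Fix $k\geq2$ and $x_0\neq p$. Choose a chart $\Omega\ni x_0$ with $p\notin\overline\Omega$, an oriented orthonormal frame $(e_i)$ on $\Omega$, and a function $\kappa\in C_c^\infty(\Omega)$. Choose constant covectors $\xi_1,\dots,\xi_k$ with sum zero, such that $\xi_B:=\sum_{j\in B}\xi_j\neq0$ for all non-empty proper subsets $B$. For $t\to\infty$ put
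\[
f_j=\kappa e^{it\xi_j(x)}\quad\text{(conformal case)},\qquad f_j=\kappa e^{it\xi_j(x)}\,bh_j\quad\text{(general case)},
\]
where $h_j$ is given in the frame by a constant complex symmetric matrix. We identify a covector $\eta$ with the vector $\sum\eta(X_i)e_i$ and write $Q(\eta)=\sum\eta(X_i)^2$. In the conformal case $X_i=e_i$.

Say that a family of spinors has \emph{frequency} $\eta$ and \emph{amplitude} $\sigma_t$ if it equals $e^{it\eta(x)}\sigma_t+O(t^{-\infty})$, where $\sigma_t$ is supported in a fixed compact subset of $\Omega$ and $\sigma_t=O(t^N)$ for some $N$. All estimates are meant in every $C^l$-norm.

The operator $G$ is a classical pseudodifferential operator of order $-1$ with principal symbol $i\eta/Q(\eta)$. By the expansion of such operators on oscillating functions \cite[\S\S8, 18]{sh}, it preserves a frequency $\eta\neq0$ and changes the amplitude to
\begin{equation}\label{wkbG}
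\frac{i}{t\,Q(\eta)}\,\eta\cdot\sigma_t+O(t^{N-1}).
\end{equation}
The operator $\partial_BL$ changes the frequency to $\eta+\xi_B$ and the amplitude to
\begin{equation}\label{wkbL}
(it)^\varepsilon\kappa^{|B|}\,V_B(\eta)\cdot\sigma_t+O(t^{N+\varepsilon-1}).
\end{equation}
This also applies, with $\eta=0$, to a fixed smooth spinor. In the conformal case $\varepsilon=0$, $V_{\{j\}}=-\lambda$, and $V_B=0$ for $|B|\geq2$. In the general case $\varepsilon=1$, because the terms of order zero in \eqref{Lb} are affine in the first derivatives of $b$. Here $V_B(\eta)$ is an element of the Clifford algebra which depends smoothly on $x$ and polynomially on $\eta$ and the $\xi_j$. We only need
\begin{equation}\label{vertex}
V_{\{j\}}(\eta)=h_j\big(\eta+\tfrac12\xi_j\big).
\end{equation}
This is the contribution of the first sum in \eqref{Lb}. The second sum contributes nothing: writing $\xi$, $h$ for $\xi_j$, $h_j$, the leading part of the variation of $c_{lms}$ is a multiple of $\xi(X_l)h_{ms}-\xi(X_m)h_{ls}$, whose antisymmetrization is zero.

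Let $B$ be a non-empty proper subset and $F_B$ a derivative of $F$. Then $\partial_BF_B(u,z)$ is a sum of terms $\pm(\varphi_a\delta_p+\alpha_a,GL_mG\cdots L_1G\beta_a)$. Each $L_i$ is a derivative of $L$ in some fixed directions and some of the directions $f_j$, and each $j\in B$ occurs once. Read such a term from the right. As soon as one $f_j$ has occurred, the frequency is $\xi_{B'}\neq0$ for a non-empty set $B'\subset B$. The final frequency is $\xi_B\neq0$. Since $p\notin\Omega$, integration by parts gives $\partial_BF_B(u,z)=O(t^{-\infty})$. By Lemma \ref{critical}, the expression \eqref{dF} is $O(t^{-\infty})$ as well.

Now we compute the leading term of \eqref{dF} from \eqref{wkbG} and \eqref{wkbL}. A partition into $m$ sets carries the factor $(-1)^m(it)^{\varepsilon m}(i/t)^{m-1}$. In the general case this equals $-it$ for every $m$. In the conformal case only $m=k$ occurs. So the leading term is a common factor times $\int\kappa^k\Theta\dv^g$, where, with $C_j=B_1\cup\dots\cup B_j$,
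\begin{equation}\label{theta}
\Theta(x)=\sum_{(B_1,\dots,B_m)}\frac{\ell_x\big(V_{B_m}(\xi_{C_{m-1}})\cdot\xi_{C_{m-1}}\cdots V_{B_2}(\xi_{C_1})\cdot\xi_{C_1}\cdot V_{B_1}(0)\big)}{Q(\xi_{C_1})\cdots Q(\xi_{C_{m-1}})}.
\end{equation}
Since $\kappa$ is arbitrary, $\Theta(x_0)=0$.

\medskip\noindent
\emph{Step 3: residues.} Use $\eta_j=\xi_1+\dots+\xi_j$, $1\leq j<k$, as independent variables, and put $\eta_0=\eta_k=0$. Then $\Theta(x_0)$ is a rational function of these variables which vanishes on an open set of real points. Hence it vanishes identically on $(\C^n)^{k-1}$.

For a non-empty proper subset $C$ of $\{1,\dots,k\}$ we have
\[
\xi_C=\sum_{j=1}^{k-1}\big(1_C(j)-1_C(j+1)\big)\eta_j .
\]
If $C$ is an initial segment $\{1,\dots,j\}$ or a final segment $\{j+1,\dots,k\}$, then $\xi_C=\pm\eta_j$. For all other $C$ the sum has at least two terms. Then $Q(\xi_C)$ does not vanish identically on
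\[
Y=\{Q(\eta_1)=\dots=Q(\eta_{k-1})=0\},
\]
as one sees by taking two of these terms to be non-orthogonal null vectors and the remaining $\eta_j$ to be zero. Since $n\geq3$, the complex null cone is irreducible, and so is $Y$. Therefore on a dense subset $Y'\subset Y$ all these $Q(\xi_C)$, and all the vectors $\eta_{j-1}+\eta_j$ for $1\leq j\leq k$, are non-zero.

Multiply \eqref{theta} by $Q(\eta_1)\cdots Q(\eta_{k-1})$ and evaluate at a point of $Y'$. A proper initial segment and a proper final segment are never nested. So each $Q(\eta_j)$ occurs at most once in a denominator, and a term survives only if all of them occur. This leaves two terms, in which $C_1,\dots,C_{k-1}$ are all the initial segments or all the final segments. Passing from the first to the second reverses the order of the vector factors and, by \eqref{vertex}, changes the sign of each. We obtain $\ell_{x_0}(w+w^*)=0$, where
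\[
w=\eta_{k-1}\cdots\eta_1\quad\text{(conformal case)},\qquad
w=v_k\cdot\eta_{k-1}\cdot v_{k-1}\cdots\eta_1\cdot v_1\quad\text{(general case)},
\]
and $v_j=\frac12h_j(\eta_{j-1}+\eta_j)$.

A complex symmetric matrix can map a given non-zero vector to any vector, so the $v_j$ are arbitrary. By continuity the $\eta_j$ may be arbitrary null vectors. Null vectors span $\C^n$ and $w$ is multilinear, so the $\eta_j$ may be arbitrary vectors. As $k\geq2$ varies, the real elements $w+w^*$ obtained in this way span $\cA_{x_0}$ in the conformal case and $\Aodd_{x_0}$ in the general case.
\end{proof}

\section{Eigenspinors for generic metrics}\label{generic}

\subsection{Transversality}

We use parametric transversality (see \cite[Chapter 3]{hi}) in the following form.

\begin{lemma}\label{avoid}
Let $\cU'\subset\cU$ be open, $u\in\cU'$, and let $\mathcal B\subset\cU'\times M$ be closed. Assume that for each $p$ with $(u,p)\in\mathcal B$ there is a smooth map $H$ from a neighborhood of $(u,p)$ to a finite dimensional vector space such that $f\mapsto\partial_fH(u,p)$ is surjective, and such that $H$ maps the points of $\mathcal B$ into a finite union of submanifolds of codimension greater than $n$. Then there are $u'$ arbitrarily close to $u$ with $(\{u'\}\times M)\cap\mathcal B=\emptyset$.
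\end{lemma}

\begin{proof}
By compactness there are a finite dimensional space $V\subset\cX$ and finitely many open subsets of $(u+V)\times M$ which cover $\mathcal B\cap(\{u\}\times M)$, and on each of which one of the maps $H$ is a submersion. As $\mathcal B$ is closed, they also cover the part of $\mathcal B$ over a neighborhood of $u$ in $u+V$. This part then lies in finitely many submanifolds of dimension less than $\dim V$. Its projection to $u+V$ is a null set.
\end{proof}

\subsection{Non-harmonic eigenspinors}

Let $\dots\leq\lambda_{-1}<0<\lambda_1\leq\dots$ be the non-zero eigenvalues, repeated according to their $\K$-multiplicities. For $j\neq0$ let $N_j(M)$ be the set of metrics for which $\lambda_j$ is simple and its eigenspinors have no zeros. Theorem \ref{main} follows from the next statement by intersecting over $j$.

\begin{theorem}\label{Nj}
For all $g\in R(M)$ and $j\neq0$ the set $N_j(M)\cap[g]$ is $C^1$-open and $C^\infty$-dense in $[g]$.
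\end{theorem}

\begin{proof}
The dimension of the kernel is constant on $[g]$. So $\lambda_j$ is continuous on $[g]$, and its multiplicity is upper semicontinuous. Openness now follows from Lemma \ref{closed}. For $n=2,3$ density is proved in \cite{da} and \cite[Section 6.2]{he12}. Assume $n\geq4$ and use the conformal family.

Given a non-empty open subset of $\cU$, let $\cU'$ be its open subset on which the multiplicity of $\lambda_j$ is smallest. By Baire's theorem we can choose $u\in\cU'\cap\cU_*$. Put $\lambda=\lambda_j(u^2g)$ and $L=D-\lambda u$. The eigenvalue does not split near $u$. It therefore depends smoothly on the parameter $u'$, and the Riesz projection of $(u')^{-1}D$ extends each $\psi\in\ker L$ to a smooth family of eigenspinors $\psi_{u'}$. Differentiation at $u$ gives
\begin{equation}\label{first}
L\,\partial_f\psi=\big(\lambda f+(\partial_f\lambda_j)u\big)\psi .
\end{equation}

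We first show that $\lambda$ is simple. Otherwise there are non-zero $\psi,\chi\in\ker L$ with $\int u\,\chi^*\psi\dv^g=0$. Apply \eqref{first} to $\psi c$ with $c\in\K$ and pair with $\chi$. This gives $(\chi,f\psi c)=0$ for all $f$, so $\chi(x)\perp\psi(x)\K$ at every point, as in \cite{da}. In particular \eqref{hyp} holds with $r=1$, $\varphi_1=0$ and any $p$. By Theorem \ref{key} and Lemma \ref{algebra}\,a) we have $\chi(x)\in\psi(x)\K$ whenever $x\neq p$ and $\psi(x)\neq0$. Hence $\chi$ vanishes on a non-empty open set, contrary to unique continuation.

So $\ker L=\psi\K$. Let $p$ be a zero of $\psi$, and let $W\subset S_p$ be the orthogonal complement of the image of $f\mapsto\partial_f\psi(p)$. All elements of $\ker L$ vanish at $p$. Thus for every $\varphi\in S_p$ there is a unique $\chi_\varphi$ with $L\chi_\varphi=\varphi\delta_p$ and $(\chi_\varphi,u\psi')=0$ for all $\psi'\in\ker L$. For $\varphi\in W$, equation \eqref{first} gives
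\[
0=\langle\varphi,\partial_f\psi(p)\rangle=(\chi_\varphi,L\,\partial_f\psi)=\lambda(\chi_\varphi,f\psi)\quad\text{for all }f.
\]
This is \eqref{hyp}. By unique continuation there are points $x$ arbitrarily close to $p$ with $\psi(x)\neq0$. At such points Theorem \ref{key} and Lemma \ref{algebra}\,a) give $\chi_\varphi(x)\in\psi(x)\,\mathrm{Im}\,\K$ for all $\varphi\in W$. By Lemma \ref{green}, $\dim W\leq d-1$. By Lemma \ref{algebra}\,c), $\dim W^\perp\geq n+1$.

Trivialize $S$ near $p$, and let $H(u',x)$ be the projection of $\psi_{u'}(x)$ to $W^\perp$. These maps satisfy the assumptions of Lemma \ref{avoid} for $\mathcal B=\{(u',x)\mid\psi_{u'}(x)=0\}$. We obtain $u'\in\cU'$ for which the eigenspace $\psi_{u'}\K$ is spanned by a spinor without zeros.
\end{proof}

\subsection{Harmonic spinors without zeros}

We need a standard description of the non-injective maps near a given one. Let $\Psi_0\colon\K^m\to\K^\rho$ be $\K$-linear with kernel $\K^r\times\{0\}$, and put $W=(\mathrm{im}\,\Psi_0)^\perp$. Write a nearby map $\Psi$ in blocks $\Psi_{ij}$ with respect to $\K^r\oplus\K^{m-r}\to W\oplus\mathrm{im}\,\Psi_0$. Then $\Psi_{22}$ is invertible, and $\Psi$ is injective if and only if its \emph{Schur complement}
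\begin{equation}\label{schur}
\Psi_{11}-\Psi_{12}\Psi_{22}^{-1}\Psi_{21}\in\Hom_\K(\K^r,W)
\end{equation}
is injective. The derivative of \eqref{schur} at $\Psi_0$ is $\dot\Psi\mapsto\dot\Psi_{11}$.

\begin{proposition}\label{harm}
If $M$ is not exceptional, then the metrics in $R_{\min}(M)$ whose non-trivial harmonic spinors have no zeros form a $C^1$-open and $C^\infty$-dense subset of $R(M)$.
\end{proposition}

\begin{proof}
Openness follows from Theorem \ref{minimal} and Lemma \ref{closed}. Density is clear if the minimal kernel is zero. On the $2$-torus every metric is conformal to a flat one, whose harmonic spinors are parallel. So we may assume that $n\geq4$ and that the minimal kernel is not zero.

Let $g\in R_{\min}(M)$ and use the general family. Choose $b\in\cU_*$ close to $\id$, so that $g_b\in R_{\min}(M)$, and put $L=L_b$. The kernel has constant dimension near $b$. So the Riesz projection extends each $\psi\in\ker L$ to a smooth family $\psi_{b'}\in\ker L_{b'}$, and $L\,\partial_f\psi=-(\partial_fL)\psi$. Consequently
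\begin{equation}\label{firsth}
\langle\varphi,\partial_f\psi(p)\rangle=-(\chi,(\partial_fL)\psi)\qquad\text{whenever }L\chi=\varphi\delta_p .
\end{equation}
Let $\mathcal B$ be the closed set of pairs $(b',x)$, with $b'$ near $b$, such that a non-zero element of $\ker L_{b'}$ vanishes at $x$. It suffices to verify the assumption of Lemma \ref{avoid} at each point $(b,p)\in\mathcal B$.

\medskip\noindent
\emph{Case 1: $n\equiv1,2\bmod8$.} Here $n\geq9$ and $\ker L=\psi\K$. There is a parallel real structure $J$ which anticommutes with Clifford multiplication by vectors \cite[Section 2.2]{he12}. It anticommutes with $L$, so we may assume $J\psi=\pm\psi$. Both eigenspaces of $J$ in $S_x$ have real dimension $2^{[n/2]}$. Let $\psi(x)\neq0$. By Lemma \ref{algebra}\,a) the space $\cA_x\cdot\psi(x)$ has codimension at most $3$. The even elements of $\cA_x$ map $\psi(x)$ into one eigenspace of $J$. Hence
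\[
\dim\big(\Aodd_x\cdot\psi(x)\big)\geq2^{[n/2]}-3>n.
\]
As $\psi(p)=0$, we can choose solutions of $L\chi_\varphi=\varphi\delta_p$ which are linear in $\varphi\in S_p$. Let $W$ be the orthogonal complement of the image of $f\mapsto\partial_f\psi(p)$. By \eqref{firsth} and Theorem \ref{key}, $\chi_\varphi(x)\perp\Aodd_x\cdot\psi(x)$ for $\varphi\in W$ and $x\neq p$. Take $x$ close to $p$ with $\psi(x)\neq0$. Then Lemma \ref{green} gives $\dim W^\perp>n$. We define $H$ as in the proof of Theorem \ref{Nj}.

\medskip\noindent
\emph{Case 2: $n\equiv0\bmod4$.} Here $\ker L\subset C^\infty(S^+)$ has $\K$-dimension $\iota$, and $\iota\leq\rho-n/d$ by \eqref{exc}. Choose a basis $\psi_1,\dots,\psi_\iota$ such that $\psi_1,\dots,\psi_r$ span the subspace of elements vanishing at $p$. Let $W\subset S_p^+$ be the orthogonal complement of the $\K$-span of all $\psi_a(p)$. In a local trivialization let $H(b',x)$ be the Schur complement of the map $\K^\iota\to S_x^+$ with columns $(\psi_a)_{b'}(x)$. We have $\dim_\K W=\rho-\iota+r$. So the maps $\K^r\to W$ with kernel of $\K$-dimension $s\geq1$ form a submanifold of real codimension
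\[
ds(\rho-\iota+s)\geq d(\rho-\iota+1)>n.
\]
It remains to show that $f\mapsto\partial_fH(b,p)$ is surjective. Let $\varphi_1,\dots,\varphi_r\in W$ satisfy $\sum_{a\leq r}\langle\varphi_a,\partial_f\psi_a(p)\rangle=0$ for all $f$. We must show that they vanish.

For $\varphi\in W$ there is a unique distributional section $\chi_\varphi$ of $S^-$ with $L\chi_\varphi=\varphi\delta_p$. By uniqueness it is $\K$-linear in $\varphi$. By \eqref{firsth}, Theorem \ref{key} and Lemma \ref{algebra}\,b),
\[
\sum_{a\leq r}\langle\chi_{\varphi_a}(x),A\psi_a(x)\rangle=0\qquad\text{for all }x\neq p,\ A\in\Hom_\K(S_x^+,S_x^-).
\]
For $x$ near $p$ the adjoint of $\varphi\mapsto\chi_\varphi(x)$ maps $S^-_x$ onto $W$, by Lemma \ref{green}. Hence $\sum_{a\leq r}\langle\varphi_a,B\psi_a(x)\rangle=0$ for all $B\in\Hom_\K(S_x^+,W)$. Taking $B=\tau\sigma^*$ with $\tau\in W$ and arbitrary $\sigma\in S_x^+$, we find
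\[
\sum_{a\leq r}\psi_a(x)(\varphi_a^*\tau)=0
\]
near $p$. By unique continuation this holds on $M$. The $\psi_a$ are independent over $\K$, so $\varphi_a^*\tau=0$ for all $\tau\in W$. Thus all $\varphi_a$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, first part]
Each $\lambda_j$ is continuous on $R_{\min}(M)$. So $N_j(M)\cap R_{\min}(M)$ is $C^1$-open by Lemma \ref{closed}. Since $R_{\min}(M)$ is a dense union of conformal classes, this set is $C^\infty$-dense by Theorem \ref{Nj}. The intersection of these sets for $j\neq0$ with the set in Proposition \ref{harm} is contained in $N_0(M)$.
\end{proof}

\section{Harmonic spinors with stable zeros}\label{stable}

In the two lemmas of this section $n\equiv0\bmod4$. We show that every operator $D+A$ with $A\in C^\infty(\Aodd)$ is, up to bundle automorphisms, a limit of Dirac operators. Then we construct a potential $A$ for which zeros occur in a stable way.

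\subsection{Approximation of potentials}

Consider the operators $L_bU$, where $L_b$ belongs to the general family and $U$ is a smooth invertible even section of $\Cl(TM)$. Let $\cD$ be the norm closure of this set in the bounded operators $W^{1,q}(S)\to L^q(S)$. It is preserved by right multiplication with every such $U$.

\begin{lemma}\label{approx}
For every $A\in C^\infty(\Aodd)$ we have $D+A\in\cD$.
\end{lemma}

The first step of the proof is a localized high frequency version of the helical metrics which Downes, Levitin and Vassiliev \cite{dlv} studied on the $3$-torus. The second follows the classical way of producing brackets by fast oscillations \cite{kj}.

\begin{proof}
\emph{Step 1: forms of degree three.} For a $3$-form $\omega$ regard $\omega_b=\omega(b.,b.,b.)$ as a section of $\Cl(TM)$. Call $\omega$ \emph{elementary} if $\omega=\pm\kappa^2dx_1\wedge dx_2\wedge dx_3$ in some chart, with $\kappa$ smooth and compactly supported in the chart. Every compactly supported smooth function is a difference of two squares of such functions. So every $3$-form is a finite sum of elementary ones.

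Let $b\in\cU$ and let $\omega$ be elementary. We claim that there are $b_t\in\cU$ converging uniformly to $b$ such that the coefficients of $L_{b_t}$ converge uniformly to those of $L_b+\omega_b$. As $n\geq4$, we may assume that the chart is oriented. Orthonormalize $dx_1,\dots,dx_n$ with respect to $g_b$, let $(X_i)$ be the dual frame, and put $e_i=b^{-1}X_i$. Then $\mu:=X_1(x_1)>0$ and $X_i(x_1)=0$ for $i\geq2$. Let $h(\theta)$ act on $\mathrm{span}(e_2,e_3)$ by
\[
h(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad\text{so that}\qquad hh'=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and by zero on the other $e_i$. For a smooth function $a$ with compact support in the chart put $b_t=b\big(\id+t^{-1/2}a\,h(tx_1)\big)$. Only $X_1$ differentiates $h(tx_1)$. Hence the $X_i$, their divergences, and the $c_{ijk}$ with $i,j\geq2$ change by $O(t^{-1/2})$ in $C^0$, whereas $c_{1jk}=-c_{j1k}$ changes by
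\[
\mu\big(t^{1/2}a\,h'-a^2hh'\big)_{kj}+O(t^{-1/2}).
\]
The symmetric matrix $h'$ drops out of \eqref{Lb}, and we get
\[
L_{b_t}\longrightarrow L_b+\tfrac12\mu a^2\,e_1\cdot e_2\cdot e_3 .
\]
Replacing $h(\theta)$ by $h(-\theta)$ reverses the sign of the last term. Since $(dx_1\wedge dx_2\wedge dx_3)_b$ is a positive multiple of $e_1\cdot e_2\cdot e_3$, a suitable choice of $a$ proves the claim.

Suppose that a $3$-form $\omega'$ satisfies $L_b+\omega'_b\in\cD$ for all $b\in\cU$. Then so does $\omega'+\omega$, because $L_{b_t}+\omega'_{b_t}\to L_b+(\omega'+\omega)_b$. By induction all $3$-forms have this property. Taking $b=\id$ proves the lemma for sections of $\Lambda^3TM$.

\medskip\noindent
\emph{Step 2: higher degrees.} For $j\geq1$ let $\mathcal V_j$ be the space of smooth sections of $\Lambda^3\oplus\Lambda^7\oplus\dots\oplus\Lambda^{4j-1}$. Assume $4j+3\leq n$. By a partition of unity and orthonormalization, every section of $\Lambda^{4j+3}$ is a finite sum of terms $A'=a\,e_1\cdots e_{4j+3}$. Here $a$ has compact support in a chart, the $e_i$ are orthonormal, and $e_1=\nu/|\nu|$ with $\nu=\mathrm{grad}\,x_1$. We show that for any $A\in C^\infty(\Aodd)$
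\begin{equation}\label{indstep}
D+A+\mathcal V_j\subset\cD\quad\Longrightarrow\quad D+A+A'+\mathcal V_j\subset\cD .
\end{equation}
Repeated use of \eqref{indstep} leads from $D+\mathcal V_j\subset\cD$ to $D+\mathcal V_{j+1}\subset\cD$, and so proves the lemma.

Choose a cut-off function $\kappa$ in the chart with $\kappa=1$ on the support of $a$. Put
\[
B=a|\nu|\,e_2\cdot e_3\cdot e_4,\qquad C=\kappa\,e_5\cdots e_{4j+3},\qquad V(\theta)=B\cos\theta+C\sin\theta,
\]
and $U_1(\theta)=-\nu^{-1}(B\sin\theta-C\cos\theta)$, with products and inverses taken in the Clifford algebra. Then $B,C\in\mathcal V_j$ and $\nu U_1'+V=0$, where the prime is $\partial/\partial\theta$. As $B$, $C$ and $\nu$ anticommute pairwise, the mean of $VU_1$ over a period is
\[
\tfrac12(B\nu^{-1}C-C\nu^{-1}B)=B\nu^{-1}C=A'.
\]
So $U_2(\theta)=\nu^{-1}\int_0^\theta(A'-VU_1)$ is periodic. The section $U_t=1+t^{-1/2}U_1(tx_1)+t^{-1}U_2(tx_1)$ is even, and it is invertible for large $t$. Up to coefficients of size $O(t^{-1/2})$ in $C^0$,
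\[
\big(D+A+t^{1/2}V(tx_1)\big)U_t=D+A+t^{1/2}(\nu U_1'+V)+(\nu U_2'+VU_1)=D+A+A'.
\]
The left hand side lies in $\cD$, so $D+A+A'\in\cD$. Adding an element of $\mathcal V_j$ to $A$ does not change the hypothesis of \eqref{indstep}, and \eqref{indstep} follows.
\end{proof}

\subsection{Construction of a potential}

Let $M$ be exceptional and put $m=\rho+1-n/d$. Then $1\leq m\leq\rho$, and $m\leq\iota$ by \eqref{exc}. Let $\Psi=(\psi_1,\dots,\psi_m)$ be a section of $\Hom_\K(\K^m,S^+)$. We call $p$ a \emph{standard point} of $\Psi$ if $g$ is flat near $p$ and if, after a change of basis in $\K^m$, we have
\begin{equation}\label{model}
\Psi(x)=(Px,\sigma_2,\dots,\sigma_m)
\end{equation}
near $p$ in flat coordinates centered at $p$. Here we require the following:
\begin{itemize}
\item The $\sigma_a$ are constant and independent over $\K$. The orthogonal complement $W$ of their $\K$-span then has real dimension $d(\rho-m+1)=n$. Let $\pi$ be the projection onto $W$.
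\item The map $P\colon\R^n\to S_p^+$ is linear, $\sum_ie_i\cdot Pe_i=0$, and $\pi P\colon\R^n\to W$ is invertible.
\end{itemize}
Near a standard point $D\Psi=0$, and $|\Psi(x)c|\geq\mathrm{const}\,|x||c|$ for all $c\in\K^m$ with a positive constant.

\begin{lemma}\label{potential}
There are a metric $g$, a non-empty finite set $F\subset M$, and smooth sections $A$ of $\Hom_\K(S^+,S^-)$ and $\Psi$ of $\Hom_\K(\K^m,S^+)$ such that
\begin{enumerate}
\item[a)] $(D+A)\Psi=0$, the points of $F$ are standard, and $\Psi(x)$ is injective for $x\notin F$;
\item[b)] $D+A\colon W^{1,q}(S^+)\to L^q(S^-)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a pair satisfying a).} In $\Hom_\K(\K^m,\K^\rho)$ the maps with kernel of $\K$-dimension one form a submanifold of real codimension $n$. Those with a larger kernel form submanifolds of larger codimension. Prescribe a section near one point so that it meets the first of these strata transversally. By Thom's transversality theorem it extends to a section $\Psi$ which is transverse to all the strata. It fails to be injective on a non-empty finite set $F$. Replace $g$ by a metric which is flat near $F$, and transport $\Psi$ to the new spinor bundle.

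Let $p\in F$. After a change of basis $\psi_1(p)=0$, and the $\sigma_a:=\psi_a(p)$, $a\geq2$, are independent. Define $W$ and $\pi$ as above, and put $P_0=\nabla\psi_1|_p$. By transversality $\pi P_0$ is invertible. Let
\[
\mathcal H=\Big\{P\in\Hom_\R(\R^n,S_p^+)\ \Big|\ \sum_ie_i\cdot Pe_i=0\Big\}.
\]
We claim that for some $P\in\mathcal H$ the map $\pi P$ is invertible and induces the same orientation on $W$ as $\pi P_0$. This is clear if $\pi\mathcal H=\Hom_\R(\R^n,W)$. Otherwise some non-zero element of $\Hom_\R(\R^n,W)$ is orthogonal to $\mathcal H$. The orthogonal complement of $\mathcal H$ consists of the maps $v\mapsto v\cdot\sigma$ with $\sigma\in S_p^-$. Comparing dimensions gives $W=\R^n\cdot\sigma$ for some $\sigma\neq0$. For every trace free symmetric matrix $h$ the map $Pv=(hv)\cdot\sigma$ lies in $\mathcal H$. Since $n\geq3$, the determinant of $h$ can have either sign. This proves the claim.

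On a small sphere around $p$, linear interpolation joins $\Psi$ to $(P_0x,\sigma_2,\dots,\sigma_m)$ through injective maps. By the claim, $P_0$ can be joined to $P$ through linear maps whose composition with $\pi$ is invertible. We insert these homotopies in an annulus, use \eqref{model} inside it, and smooth the result. In this way all points of $F$ become standard, and $\Psi$ stays injective on $M'=M\setminus F$. With $\Psi^\dagger=(\Psi^*\Psi)^{-1}\Psi^*$ put $A=-(D\Psi)\Psi^\dagger$ on $M'$. This vanishes near $F$, so it extends smoothly to $M$, and a) holds.

\medskip\noindent
\emph{Step 2: surjectivity.} Keep $g$ and $F$ fixed. Among the pairs satisfying a) choose one for which $T=D+A$ has the smallest kernel on $S^+$. Assume that $\ker T^*\neq0$. By unique continuation, every non-zero $\chi\in\ker T^*$ is non-zero on a dense set.

Let $(A_s,\Psi_s)$ be a smooth curve of pairs satisfying a) through $(A,\Psi)$. By minimality and upper semicontinuity, the dimension of the kernel is constant for small $s$. So its elements extend to differentiable families, and differentiation at $s=0$ gives
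\begin{equation}\label{persist}
(\dot A\psi,\chi)=0\qquad\text{for all }\psi\in\ker T,\ \chi\in\ker T^*.
\end{equation}
We apply this to two kinds of curves. Let $\psi\in\ker T$, and on $M'$ let $\psi^\perp$ be its component orthogonal to $\mathrm{im}\,\Psi$. Take $\Psi_s=\Psi$ and $A_s=A+s\kappa\chi(\psi^\perp)^*$ with $\kappa\in C_c^\infty(M')$. Then \eqref{persist} reads $\int\kappa|\psi^\perp|^2|\chi|^2\dv^g=0$. Hence $\psi^\perp=0$, that is,
\[
\psi=\sum_a\psi_ac_a\qquad\text{with smooth functions }c_a\colon M'\to\K .
\]
Near a point of $F$ we have $c_a=O(|x|^{-1})$.

Next let $\Phi=(\phi_1,\dots,\phi_m)$ have compact support in $M'$. Take $\Psi_s=\Psi+s\Phi$ and $A_s=A-s(T\Phi)\Psi_s^\dagger$. Now \eqref{persist} reads $\sum_a(T\phi_a,\chi\bar c_a)=0$. Thus $T^*(\chi\bar c_a)=0$ on $M'$. The equation holds weakly on all of $M$, because cutting off at distance $\delta$ from $F$ causes an error $O(\delta^{n-2})$. So right multiplication by the function $\bar c_a$ is an $\R$-linear endomorphism of the finite dimensional space $\ker T^*$. Its minimal polynomial vanishes at $\bar c_a(x)$ for every $x\in M'$. Therefore $\mathrm{Re}\,c_a$ takes finitely many values, and it is constant because $M'$ is connected. Replacing $\psi$ by $\psi c$ shows that $\mathrm{Re}(c_ac)$ is constant for every $c\in\K$. So $c_a$ is constant.

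It follows that $\dim_\K\ker T=m\leq\iota$. But $T$ has $\K$-index $\iota$, so $\ker T^*=0$. This contradiction proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, second part]
Let $n=2$. Since $\alpha(M)\neq0$, every metric has a non-trivial positive harmonic spinor. On a surface of genus $\gamma\geq2$ it has $\gamma-1$ zeros, counted with multiplicity \cite[Section 4.1]{he12}.

Let $n\equiv0\bmod4$. Take $g$, $\Psi$ and $T=D+A$ from Lemma \ref{potential}, and let $Y$ be a bounded right inverse of $T$. For a $\K$-linear operator $T'\colon W^{1,q}(S^+)\to L^q(S^-)$ close to $T$, the columns of
\[
\Psi'=\Psi-Y(T'Y)^{-1}T'\Psi
\]
lie in $\ker T'$ and are $C^0$-close to those of $\Psi$. In particular they are independent over $\K$. On a small closed ball around a point of $F$ the Schur complement \eqref{schur} of $\Psi$ is the invertible linear map $\pi P\colon\R^n\to W$. The Schur complement of $\Psi'$ is uniformly close to it, so it has a zero by Brouwer degree. Hence $T$ has an open neighborhood $\mathcal N$ such that the kernel of every $\K$-linear $T'\in\mathcal N$ contains a non-trivial spinor with a zero.

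By Lemmas \ref{algebra}\,b) and \ref{approx} there are $b$ and $U$ such that the restriction of $L_bU$ to $S^+$ lies in $\mathcal N$. By \eqref{Lb} the same holds for $L_{b'}U$ whenever $b'$ is $C^1$-close to $b$. The map $U$ sends $\ker(L_{b'}U)$ to $\ker L_{b'}$ and preserves zero sets. So every metric in a $C^1$-neighborhood of $g_b$ has a non-trivial harmonic spinor with a zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} B.~Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem{adh} B.~Ammann, M.~Dahl, E.~Humbert, \emph{Surgery and harmonic spinors}, Adv. Math. 220 (2009), 523--539.

\bibitem{ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{ba} C.~B\"ar, \emph{Metrics with harmonic spinors}, Geom. Funct. Anal. 6 (1996), 899--942.

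\bibitem{bg} J.-P.~Bourguignon, P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{da} M.~Dahl, \emph{Dirac eigenvalues for generic metrics on three-manifolds}, Ann. Global Anal. Geom. 24 (2003), 95--100; corrected version arXiv:math/0204232.

\bibitem{dw} A.~Doan, T.~Walpuski, \emph{Equivariant Brill--Noether theory for elliptic operators and superrigidity of $J$-holomorphic maps}, Forum Math. Sigma 11 (2023), e3.

\bibitem{dlv} R.~J.~Downes, M.~Levitin, D.~Vassiliev, \emph{Spectral asymmetry of the massless Dirac operator on a $3$-torus}, J. Math. Phys. 54 (2013), 111503.

\bibitem{he12} A.~Hermann, \emph{Dirac eigenspinors for generic metrics}, Dissertation, Universit\"at Regensburg, 2012, arXiv:1201.5771.

\bibitem{he14} A.~Hermann, \emph{Zero sets of eigenspinors for generic metrics}, Comm. Anal. Geom. 22 (2014), 177--218.

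\bibitem{hi} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{kj} J.~Kurzweil, J.~Jarn\'ik, \emph{Limit processes in ordinary differential equations}, Z. Angew. Math. Phys. 38 (1987), 241--256.

\bibitem{lm} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{ms} E.~Morozov, E.~Shelukhin, \emph{Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry}, arXiv:2611.15832.

\bibitem{sh} M.~A.~Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{uh} K.~Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.

\bibitem{we} C.~Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023), 93--230.

\end{thebibliography}
\end{document}
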